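# Minimal Martin invariants of primitive regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Martin invariant of a $2k$-regular graph counts the partitions of the graph, with one vertex deleted, into $k$ spanning trees. Panzer and Yeats determined its minimum among primitive 4-regular graphs. They conjectured that prisms are minimal in the cubic case and asked for the minimizers in other degrees.

We first answer their question in every even degree. The minimum is attained by a circulant graph, and only by it, apart from two small cases in degree six.

We then prove the prism conjecture, and show that Möbius ladders give the second smallest value. The main tool is a lower bound for 6-regular graphs which records their double edges.

**Keywords:** Martin invariant, spanning trees, Feynman graphs, edge cuts, splitting off.

## 1. Introduction

The Martin polynomial counts the decompositions of an Eulerian graph into circuits [Ma, LV]. Bouchet and Ghier extracted from it an integer invariant of 4-regular graphs, which vanishes on poorly connected graphs and factorizes along small edge cuts [BG]. Panzer and Yeats extended it to all even degrees and showed that it shares the symmetries of Feynman periods [PY]. They also observed numerically that graphs with a small invariant have a large period.

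Graphs may have multiple edges. A *transition* $\tau$ at a vertex $v$ is a pairing of the half-edges at $v$. The graph $G_\tau$ is obtained by deleting $v$ and joining the paired edges.

**Definition 1 (Martin invariant [PY]).** Let $G$ be $2k$-regular with at least three vertices. If $G$ has a loop, $\mathsf M(G)=0$. If $G$ is loopless with three vertices, $\mathsf M(G)=1$. Otherwise $\mathsf M(G)=\sum_\tau \mathsf M(G_\tau)$, summed over the transitions at any one vertex.

This number does not depend on the choices made, and it counts the partitions of $G-v$ into $k$ spanning trees [PY, §1]. For a cubic graph $\Gamma$ one uses the 6-regular graph $\Gamma^{[2]}$, in which every edge is doubled.

The invariant is determined by its values on *primitive* graphs, that is, cyclically $(2k+2)$-edge-connected ones. A cubic graph is primitive when it is cyclically 4-edge-connected. Among primitive 4-regular graphs, the circulant $C^n_{1,2}$ is minimal [PY, Prop. 7.1]. Panzer and Yeats conjecture that prisms are minimal among primitive cubic graphs [PY, §7], and ask for the minimizers in all degrees [PY, §1]. We prove the following two results.

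**Theorem 1.** *Let $\Gamma$ be a cyclically 4-edge-connected cubic graph with $2m\ge 8$ vertices. Then*
$$\mathsf M(\Gamma^{[2]})\ \ge\ 4^{2m-3}\big((4m-5)3^{m-3}-1\big),$$
*with equality only for the prism. Every other graph has $\mathsf M(\Gamma^{[2]})\ge 4^{2m-3}\big((4m-5)3^{m-3}+1\big)$, with equality only for the Möbius ladder.*

Let $Z_n$ be the $2k$-regular graph on $\mathbb Z/n\mathbb Z$ which has, for each $i$, $k-1$ edges from $i$ to $i+1$ and one edge from $i$ to $i+2$. Set
$$b(n)=\frac{k-1}{k+1}(n-2)+\frac{2k}{(k+1)^2}\Big(1-\big(-\tfrac1k\big)^{n-2}\Big).$$

**Theorem 2.** *Let $k\ge3$, $n\ge4$ and $(k,n)\ne(3,5)$. Every primitive $2k$-regular graph $G$ with $n$ vertices satisfies*
$$\mathsf M(G)\ \ge\ \mathsf M(Z_n)=(k!)^{n-3}\,b(n).$$
*Equality holds only for $Z_n$, unless $(k,n)=(3,6)$, where $K_{3,3}^{[2]}$ is also minimal. For $(k,n)=(3,5)$ the minimum is $64$, whereas $\mathsf M(Z_5)=68$.*

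Besides Definition 1, we import from [PY] only the product formula (3) below. We split off pairs of edges as in Lovász [Lo], and use the standard technique of uncrossing cuts. The recursion for $Z_n$ extends the one given in [PY] for $k=2$. The new content is the lower bounds and their equality cases, not the evaluation of the ladders. The generation of primitive graphs of even degree and their small cuts are studied in [DFMP], which we do not use.

**Organisation of the article.**

- Section 2 outlines the method, and Section 3 fixes the notation.
- Section 4 describes the cuts created by a transition.
- Section 5 proves Theorem 2.
- Section 6 proves a weighted bound in degree six, from which Section 7 deduces Theorem 1.

## 2. Overview of the strategy

A transition need not preserve primitivity, and it can even collapse the graph completely. We proceed in three steps.

1. Perform a transition one pair at a time, and show that enough choices preserve primitivity, possibly after one or two contractions.
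2. Show that any graph other than $Z_n$ has a vertex where this count beats the recursion satisfied by $b(n)$.
3. Treat doubled cubic graphs, which are not stable under transitions, inside the class of all 6-regular graphs, with a weight $4/3$ for each double edge.

## 3. Cuts and prime graphs

### 3.1 Tight cuts

Fix $k\geq3$. We write $d(S)$ for the number of edges leaving a vertex set $S$, and $d(S,S')$ for the number of edges between $S$ and $S'$. All degrees will be even, so
$$e(S)=\tfrac12 d(S)-k$$
is an integer. Counting edges gives
$$e(X\cap Y)+e(X\cup Y)\le e(X)+e(Y),\tag{1}$$
$$e(X\setminus Y)+e(Y\setminus X)+d\big(X\cap Y,\,V\setminus(X\cup Y)\big)=e(X)+e(Y).\tag{2}$$

A cut is *nontrivial* if both sides have at least two vertices. It is *tight* if it is nontrivial and has $2k$ edges.

**Definition 2 (Prime graph).** A loopless $2k$-regular graph with at least three vertices is *prime* if all its nontrivial cuts have at least $2k+2$ edges.

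From four vertices on, this is the same as primitive, and edge multiplicities are then at most $k-1$. An edge of multiplicity exactly $k-1$ is *heavy*. A tight cut with a side of two vertices is a *pair cut*. That side is an edge of multiplicity $k$, or *$k$-fold edge*.

For a graph with $n$ vertices we put $\beta(G)=\mathsf M(G)/(k!)^{n-3}$. Let $G_1,G_2$ be obtained by contracting either side of a tight cut. The product formula [PY, Theorem 1.2] reads
$$\beta(G)=\beta(G_1)\,\beta(G_2).\tag{3}$$
In particular, contracting a $k$-fold edge preserves $\beta$. In a $2k$-edge-connected graph, if $X$ is an inclusion-minimal side of a tight cut, then contracting the complement of $X$ gives a prime graph.

### 3.2 Vertices with three neighbours

Put $\kappa=2(k-1)/k$.

**Lemma 1.** *Let $v$ have exactly three neighbours in a prime graph $G$. All loopless transitions at $v$ give the same prime graph $G'$, and $\beta(G)\ge\kappa\,\beta(G')$. Equality holds exactly when the multiplicities at $v$ are $k-1,k-1,2$.*

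*Proof.* Write the multiplicities as $k-r_i$, with $r_1\ge r_2\ge r_3\ge1$ and $r_1+r_2+r_3=k$. A loopless transition adds a triangle with multiplicities $r_1,r_2,r_3$. Every cut of $G'$ has a side containing at most one neighbour of $v$, and the value of $d$ on that side is unchanged. Hence $G'$ is prime.

Counting transitions gives $\beta(G)=c\,\beta(G')$, where
$$c(r_1,r_2,r_3)=\frac{(r_1+r_2)!\,(r_1+r_3)!\,(r_2+r_3)!}{r_1!\,r_2!\,r_3!\,(r_1+r_2+r_3)!}.$$
This symmetric function increases in each variable, since
$$\frac{c(r_1,r_2,r_3)}{c(r_1-1,r_2,r_3)}=1+\frac{r_2r_3}{r_1(r_1+r_2+r_3)}.$$
If $r_2=1$, then $c=\kappa$. Otherwise $c\ge c(r_1,2,1)=3(r_1+1)/(r_1+3)$. For $r_1\ge3$ this is at least $2>\kappa$. For $r_1=2$ it equals $9/5$, while $k\le 6$ and $\kappa\le5/3$. ∎

For $k=3$ this is a star–triangle move, with factor $\theta:=4/3$. The identity $\beta(G)=\theta\beta(G')$ for a vertex with three double edges does not require primality.

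## 4. Splitting a vertex

### 4.1 Pointed graphs

**Definition 3 (Pointed graph).** A *pointed graph of order $j$*, with $j\le k$, is a loopless graph with a vertex $v$ of degree $2j$ and a set $V'$ of at least three other vertices, all of degree $2k$. It is

- *admissible* if $e(S)\ge0$ for all nonempty $S\subsetneq V'$;
- *strict* if $e(S)\ge1$ for all $S\subsetneq V'$ with $|S|\ge2$.

Write $\mu(S)=d(v,S)$, and call $\mu(u)$ the multiplicity of the neighbour $u$. Then
$$e(V'\setminus S)=e(S)+j-\mu(S).\tag{4}$$
In a strict graph all multiplicities at $v$ are therefore at most $j-1$. A prime graph with at least four vertices, pointed anywhere, is strict of order $k$.

Set $F(G)=\frac1{j!}\sum_\tau\beta(G_\tau)$, summed over the transitions at $v$. For $j=k$ we have $F=\beta$.

Fix an edge $h=vu$. Its *partners* are the $2j-\mu(u)$ edges $h'=vw$ with $w\ne u$. Replacing $h,h'$ by an edge $uw$ gives a pointed graph $G^{hh'}$ of order $j-1$. This lowers $e(S)$ by one when $u,w\in S$, and leaves it unchanged for all other $S\subseteq V'$. Moreover
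$$jF(G)=\sum_{h'}F(G^{hh'}).\tag{5}$$

The next lemma is the counting form of Lovász's argument. Its conclusion $\beta\ge1$ is known [BG, PY].

**Lemma 2.** *Every $2k$-edge-connected $2k$-regular graph with at least three vertices has $\beta\ge1$. Every admissible pointed graph has $F\ge1$.*

*Proof.* By (2), the sets $S\subsetneq V'$ containing $u$ with $e(S)=0$ form a chain. By (4), the largest has $\mu(S)\le j$. The edges from $v$ to its complement give at least $j$ partners which preserve admissibility. Thus at least $j!$ transitions give $2k$-edge-connected graphs. Both claims follow by induction on the number of vertices. ∎

We shall need the following condition.

> $(*)$ No vertex is joined to $v$ by two edges and has heavy edges to two other vertices, one of which is adjacent to $v$.

### 4.2 Two dominant neighbours

Let $G$ be strict of order $j\ge2$. Suppose that $v$ has four distinct neighbours $u,x,p,q$, with multiplicities $j-1,j-1,1,1$. This is always the case for $j=2$. The loopless transitions give three graphs, obtained from $G-v$ as follows:

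- $T_0$: add $pq$ and $j-1$ copies of $ux$;
- $T_1$: add $up$, $xq$ and $j-2$ copies of $ux$;
- $T_2$: add $uq$, $xp$ and $j-2$ copies of $ux$.

The first arises $(j-1)!$ times and each of the others $(j-1)(j-1)!$ times. Hence
$$jF(G)=\beta(T_0)+(j-1)\big(\beta(T_1)+\beta(T_2)\big).\tag{6}$$
A bipartition of $V'$ has *type* $0$, $1$ or $2$ if it splits the neighbours as $pq|ux$, $up|xq$ or $uq|xp$ respectively.

**Lemma 3.**

*(a) Each $T_i$ is $2k$-edge-connected. Its tight cuts are the bipartitions of type $i$ whose side containing $p$ has $e=1$ in $G$.*

*(b) Of any two of the $T_i$, one has only pair cuts. It then has $t\le2$ tight cuts, and becomes prime after contracting $t$ of its $k$-fold edges.*

*(c) If $|V'|\ge5$, then $T_0$ and $T_1$ do not both have two $k$-fold edges.*

*(d) If $j\ne3$, or if $(*)$ holds, the neighbours can be labelled so that $T_2$ is prime.*

*Proof.* (a) A side containing at most one neighbour keeps its value of $e$. For a bipartition of type $i$, the side containing $p$ receives one new internal edge in $T_i$, and none in the other two graphs.

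(b) Take tight cuts of two different types, with sides $X,Y$ containing $p$. We may assume that $Y$ has type 1 or 2, so that $e(V'\setminus Y)=1$ by (4). The two cuts divide $V'$ into four cells, each containing one neighbour of $v$.

Applying (2) to $X,Y$, and then to $X,V'\setminus Y$, gives
$$e(X\setminus Y)+e(Y\setminus X)\le1,\qquad e(X\cap Y)+e\big(V'\setminus(X\cup Y)\big)\le 1.\tag{7}$$
So each pair of opposite cells contains a singleton, and one of the two cuts is a pair cut. The first assertion follows.

By (a), the $k$-fold edges of $T_i$ are among the two disjoint pairs which define type $i$. This gives the second assertion.

(c) Otherwise $T_1$ has at least $4k-2$ edges inside $\{u,x,p,q\}$. At most four edges then leave this set, contrary to (a).

(d) Let $j\ge3$, and suppose that neither $T_1$ nor $T_2$ is prime. Take sides $X\ni u,p$ and $Y\ni u,q$ of their tight cuts. The last term on the left of (2) is at least $j-1$. This forces $j=3$, $X\setminus Y=\{p\}$ and $Y\setminus X=\{q\}$. By (7), the cell of $u$ or of $x$ is a singleton, say that of $u$. Then $up$ and $uq$ are heavy, contrary to $(*)$.

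Let $j=2$, and suppose that no $T_i$ is prime. By (b), two types have pair cuts. After relabelling, $up$ and $uq$ are heavy. The third type provides a set $W\ni u$, avoiding $p$ and $q$, with $d(W)=2k+2$. At least $2k-1$ edges at $u$ leave $W$, so $d(W-u)\le4$. This is impossible. ∎

### 4.3 Good partners

A partner $h'$ is *good* if $G^{hh'}$ is strict.

**Lemma 4.** *Let $G$ be strict of order $j\ge3$ and satisfy $(*)$. Suppose that at most one neighbour of $v$ has multiplicity $j-1$. Then some edge $h=vu$, with $\mu(u)$ maximal, has at least $j$ good partners.*

*Proof.* Take $u$ with $\mu(u)$ maximal. Call $S\subsetneq V'$ *dangerous* if $e(S)=1$. A partner $vw$ is good unless a dangerous set contains $u$ and $w$.

A dangerous set $S\ni u$ cannot be of the form $V'-x$, since (4) would give $\mu(x)=j-1$, and then $\mu(u)=j-1$ as well. So (4) gives $\mu(S)\le j$. Consequently two dangerous sets containing $u$ do not cover $V'$. By (1), their union is dangerous if they share a second vertex.

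If at most one maximal dangerous set contains $u$, we are done. Otherwise any two of them, $X$ and $Y$, meet only in $u$, and (2) becomes
$$e(X-u)+e(Y-u)+d\big(u,V\setminus(X\cup Y)\big)=2.\tag{8}$$
Hence $\mu(u)\le2$. Note that a dangerous set of size two is a heavy edge.

If $\mu(u)=2$, then $X$ and $Y$ are heavy edges, and they exhaust the remaining degree of $u$. By $(*)$, neither contains another neighbour of $v$. All partners are good.

If $\mu(u)=1$, every neighbour of $v$ may serve as $u$. By (8), at most one maximal dangerous set containing $u$ has more than two vertices. If none does, there are at most two of them, since $3(k-1)+1>2k$. This leaves at least $2j-3\ge j$ good partners.

Otherwise, let $Y$ be the large one. The last term in (8) equals $1$, so there is only one other maximal set. Thus $u$ can fail only if $\mu(Y)=j$ and a heavy edge at $u$ leaves $Y$.

In that case $Y$ is also the large maximal dangerous set of each of the $j$ neighbours of $v$ that it contains. If they all failed, we would have $d(Y)\ge j+j(k-1)>2k+2$. So one of them succeeds. ∎

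## 5. Minimal graphs in even degree

### 5.1 The circulants

The graph $Z_n$ is prime. Indeed, a nontrivial cut which crosses the cycle twice has $2(k-1)+4$ edges, and any other has at least $4(k-1)$.

Lemma 1 gives $\beta(Z_4)=\kappa$. For $n\ge5$, apply (6) at the vertex $0$, with $(u,x,p,q)=(1,-1,2,-2)$.

- The graph $T_2$ is $Z_{n-1}$.
- Contracting $ux$ in $T_0$ gives $Z_{n-2}$, or a graph on three vertices if $n=5$.
- The graph $T_1$ reduces to three vertices by contractions of $k$-fold edges.

Therefore $\beta(Z_n)=b(n)$, since $b(3)=1$, $b(4)=\kappa$ and
$$k\,b(n)=(k-1)\,b(n-1)+b(n-2)+k-1.\tag{9}$$
The increments $\delta_n=b(n)-b(n-1)$ satisfy
$$k\,\delta_n=k-1-\delta_{n-1},\qquad \frac{k-2}k\le\delta_n<\frac{k-1}k\qquad(n\ge4).$$

Let $\tilde b=b$, except that $\tilde b(5)=16/9$ when $k=3$. For $k=3$ we have $b(5)=17/9$ and $b(6)=64/27$. The increments of $\tilde b$, starting from $\tilde b(3)=1$, are then $\frac13,\frac49,\frac{16}{27}$, followed by numbers at most $\frac{41}{81}$.

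We prove Theorem 2 by induction on $n$. The case $n=4$ is Lemma 1. For the rest of this section $n\ge5$, and every prime graph with $n'<n$ vertices has $\beta\ge\tilde b(n')$. Write $B_t=\tilde b(n-1-t)$. Then
$$kB_0+k-1>k\,b(n).\tag{10}$$
This follows from $\delta_{n-1}>0$, except for $(k,n)=(3,6)$, where it reads $22/3>64/9$.

### 5.2 A bound for pointed graphs

**Lemma 5.** *A $2k$-edge-connected $2k$-regular graph with $n-1$ vertices and at most one $k$-fold edge has $\beta\ge\kappa$.*

*Proof.* If the graph is prime, use the induction hypothesis. Otherwise it has two disjoint minimal sides of tight cuts, and one of them has at least three vertices. This side gives a prime factor in (3) with at least four vertices. The other factor is at least $1$. ∎

A pointed graph is *wide* if each vertex of $V'$ has at least three neighbours in $V'$. This property implies $(*)$ and is preserved by splitting.

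**Lemma 6.** *A wide strict graph of order $j$, with $2\le j\le k-1$ and $|V'|=n-1$, satisfies $F\ge B_0+1-2/j$. For $k=3$ it satisfies $F\ge B_0+1/10$.*

*Proof.* We use induction on $j$.

**Multiplicities $j-1,j-1,1,1$.** By Lemma 3(d), we may assume $\beta(T_2)\ge B_0$. By Lemma 3(b), one of $T_0,T_1$ has only pair cuts, say $t$ of them.

If $t\le1$, then $\beta(T_0)+\beta(T_1)\ge B_1+1$. If $t=2$, Lemmas 3(c) and 5 give $\beta(T_0)+\beta(T_1)\ge B_2+\kappa$.

Both bounds are at least $B_0$, by the estimates on the increments. For $k=3$ they are at least $B_0+1/5$, since $\frac{16}{27}+\frac{41}{81}<\frac43-\frac15$. The claims follow from (6) and $\beta(T_1)\ge1$.

**Multiplicities $j-1,j-1,2$.** As in Lemma 1, all $2(j-1)(j-1)!$ loopless transitions give a prime graph. Hence $F\ge(2-2/j)B_0\ge B_0+1-2/j$.

**Other multiplicities.** Here $j\ge3$, and Lemma 4 gives $j$ good partners. There is at least one further partner, and it gives an admissible graph. By (5) and Lemma 2,
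$$jF\ge j\Big(B_0+1-\frac2{j-1}\Big)+1\ge jB_0+j-2.\qquad∎$$

### 5.3 Proof of Theorem 2

Let $G\ne Z_n$ be prime with $n$ vertices.

**A vertex with three neighbours.** Lemma 1 gives $\beta(G)\ge\kappa\,\tilde b(n-1)$.

Let $k\ge4$. For $n=5$ we have $\kappa^2-b(5)=(k^2-4k+2)/k^2>0$. For $n\ge6$ we have $(\kappa-1)b(n-1)\ge17/16>\delta_n$. So $\beta(G)>b(n)$.

Let $k=3$. For $n\ge7$ we have $b(n-1)/3\ge64/81>\delta_n$, with the same conclusion. For $n=6$ and $n=5$ the bounds are $64/27=b(6)$ and $16/9$. They are attained by $K_{3,3}^{[2]}$ and by its image under a star–triangle move.

From now on every vertex has at least four neighbours, so $G$ is wide when pointed anywhere. We show that $\beta(G)>b(n)$.

Suppose that $G$ has heavy edges, and that each endpoint of a heavy edge has two of them, leading to adjacent vertices. Then the heavy edges form cycles. Such a cycle of length 3 or 4 would have at most 6 or 4 outgoing edges respectively, which is impossible. A longer cycle, with its chords, is all of $G$, and then $G=Z_n$. Hence one of the following three cases occurs.

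**No heavy edge.** Take any vertex $v$. By Lemma 4, an edge at $v$ has $k$ good partners, and it has at least two further ones. Lemmas 2 and 6 give
$$k\beta(G)\ge k\Big(B_0+1-\frac2{k-1}\Big)+2\ge kB_0+k-1,$$
and (10) concludes.

**A vertex $v$ with exactly one heavy edge $vu$.** Any loopless transition at $v$ creates exactly one edge avoiding $u$. Since each cut has a side avoiding $u$, the resulting graph is $2k$-edge-connected.

Take $h=vu$ and any partner $h'$. The $k$ remaining edges from $v$ to vertices other than $u$ have multiplicities at most $k-2$. They contain at least $k$ pairs with distinct endpoints, so $F(G^{hh'})\ge k/(k-1)$.

There are $k+1$ partners, of which $k$ are good. For $k\ge4$ this gives
$$k\beta(G)\ge kB_0+k-1-\frac1{k-1}>k\,b(n),$$
because $\delta_{n-1}\ge(k-2)/k>1/(k-1)$.

For $k=3$ it gives $3\beta(G)\ge3B_0+9/5$. This exceeds $3b(n)$ because $\delta_{n-1}>1/5$, or, when $n=6$, because $107/15>64/9$.

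**A vertex $v$ with heavy edges to non-adjacent vertices $u,x$.** Use (6), with $T_2$ prime. The edge $ux$ is not $k$-fold in $T_0$, so $T_0$ has at most one $k$-fold edge.

Suppose first that the same holds for $T_1$. Both graphs have $\beta\ge\kappa$ by Lemma 5, and one of them has $\beta\ge B_1$ by Lemma 3(b). Thus
$$k\beta(G)\ge(k-1)B_0+B_1+(k-1)\kappa.$$
Compared with (9), we gain $(k-1)(\kappa-1)\ge2/3$. Replacing $b$ by $\tilde b$ costs at most $2/9$, so $\beta(G)>b(n)$.

Suppose next that $up$ and $xq$ are both heavy in $G$. We claim that $T_0$ is prime. Otherwise let $S\ni p,q$ be a side of one of its tight cuts, and put $W=V'\setminus(S\cup\{u,x\})$. This set is nonempty, since $ux$ is not $k$-fold.

Of the $2k+2$ edges leaving $S$ in $G$, at least $2k$ go to $u,x,v$. Each of $u,x$ sends at most two edges to $W$. Hence $d(W)\le6$. This forces $k=3$, $|W|=1$ and $d(u,W)=2$. Then $u$ has only three neighbours, a contradiction.

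Therefore $k\beta(G)\ge kB_0+k-1$, and (10) concludes. ∎

## 6. A weighted bound in degree six

### 6.1 Statement and a first estimate

From now on $k=3$ and $\theta=4/3$. A *digon* is a pair of parallel edges. When we say that a graph *has $D$ digons*, we mean $D$ chosen edge-disjoint ones. Define
$$f(s)=\theta^{s-3}\quad(s\le4),\qquad f(s)=\tfrac49(s-1)\quad(s\ge4).$$
For every integer $s$,
$$f(s-1)\le f(s)\le\theta f(s-1),\qquad f(s)-f(s-1)\le\tfrac49.\tag{11}$$

**Proposition 7.** *A prime 6-regular graph with $n$ vertices and $D$ digons satisfies*
$$\beta\ge\theta^{D-n}f(2n-D).$$

By (11), this bound is nondecreasing in $D$. We prove it in Section 6.3, after three lemmas.

Any loopless transition in a prime 6-regular graph gives a 6-edge-connected graph. Indeed, each cut has a side $S$ with $\mu(S)\le3$, and this side receives at most one new internal edge.

**Lemma 8.** *A 6-edge-connected 6-regular graph with $n\ge3$ vertices and $D$ digons has $\beta\ge\theta^{D-n-1}$. If some edge lies outside these digons, then $\beta\ge\theta^{D-n}$.*

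*Proof.* It suffices to show that $\beta\ge\theta^{c-n-1}$ whenever the edges are partitioned into $c$ closed trails. We use induction on $n$. For $n=3$ we have $c\le4$ and $\beta=1$.

Suppose there is a tight cut. A trail crossing it $2i>0$ times gives $i$ trails in each factor, and $2i\ge i+1$. The numbers $i$ add up to $3$. So the two factors have at least $c+3$ trails and $n+2$ vertices in total, and (3) concludes.

If the graph is prime, any vertex has at least eight loopless transitions. Each leaves a partition into at least $c-2$ closed trails. Thus $\beta\ge\frac86\theta^{c-n-2}=\theta^{c-n-1}$. ∎

### 6.2 Squares and blocks

Let $G$ be prime with $n\ge5$ vertices. It has no triangle of digons, since that would give a tight cut.

A vertex is *cubic* if its multiplicities are $2,2,2$. A *fan with centre $v$* consists of digons $vu$, $vx$ and a single edge $ux$. The fans are exactly the sets of three vertices with $d=8$.

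A *square* is a 4-cycle of digons whose vertices are cubic. Let $a_1,a_2,a_3,a_4$ be its outside neighbours, in cyclic order. For $n\ge8$ they are distinct, by primality.

Replace the square by two cubic vertices $y,z$ joined by a digon, with $y$ attached to one pair of the $a_i$ and $z$ to the other. The pairings $a_1a_3|a_2a_4$, $a_1a_2|a_3a_4$ and $a_1a_4|a_2a_3$ give graphs $H_0$, $H_1$ and $H_2$ respectively.

**Lemma 9.** *For $n\ge8$,*
$$\beta(G)=\frac\theta3\big(\beta(H_0)+2\beta(H_1)+2\beta(H_2)\big).\tag{12}$$
*Each $H_i$ is 6-edge-connected, and its tight cuts separate $y$ from $z$. At most one $H_i$ is not prime, unless $G$ is a doubled cubic graph with eight vertices. In that case at least one $H_i$ is prime.*

*Proof.* Apply the star–triangle move at the vertices of the square attached to $a_1$ and $a_3$. This gives a factor $\theta^2$. Then apply (6) at the vertex attached to $a_2$. The resulting graphs are the images of $H_0,H_1,H_2$ under a star–triangle move, the term of weight one corresponding to $H_0$. This proves (12).

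Let $O$ be the set of vertices outside the square. A cut of $H_i$ which keeps $y$ and $z$ together is a cut of $G$. Any other cut can be written, after possibly exchanging $y$ and $z$, with a side $S+y$, where $S\subseteq O$ contains at most two of the $a_l$.

If $S$ contains both vertices attached to $y$, this cut has $d_G(S)-2$ edges. Otherwise it has at least $d_G(S)+2$. So $H_i$ is 6-edge-connected, and its tight cuts come from bipartitions of $O$ which induce its pairing and whose sides have $d_G=8$.

Suppose there are such bipartitions for two different pairings. Each of the four cells contains some $a_l$, which sends two edges to the square. By (2), all four cells are singletons. Thus $n=8$, and $O$ is a 4-cycle of digons. No further digon is available for the third pairing. ∎

A *block* is a set with $d=8$ such that both it and its complement have at least three vertices. Let $A$ be an inclusion-minimal block, or $A=V$ if there is no block.

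**Lemma 10.** *Suppose that $G$ has no fan.*

*(a) If $v\in A$ has multiplicities $2,2,1,1$, then the graphs $T_1,T_2$ at $v$ are prime.*

*(b) Suppose that $n\ge8$, $|A|\ge5$, all vertices of $A$ are cubic, and $G$ has $D$ digons. Then there are prime graphs $P,C,C'$ with $n-2$ vertices, having $D-3$, $D-5$, $D-5$ digons respectively, such that*
$$\beta(G)=\frac\theta3\big(\beta(P)+2\beta(C)+2\beta(C')\big).\tag{13}$$
*If $G$ is a doubled cubic graph, so is $P$.*

*Proof.* Since there is no fan, every block has at least four vertices. We claim that a block $X$ can split $A$ only into two parts of size two.

Put $B=V\setminus A$. Suppose that $X$ splits $A$ and that $|A\cap X|\ge3$. If $|B\setminus X|\ge2$, then (1) shows that $A\cap X$ is a smaller block. Hence $|B\setminus X|\le1$. It follows that $|A\setminus X|\ge3$ and $|B\cap X|\ge3$. Now $A\setminus X$ is a smaller block, by the same argument. This proves the claim.

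(a) A tight cut $S|S'$ of $T_1$ or $T_2$ gives $d(S)=d(S+v)=d(S')=d(S'+v)=8$. There is no fan, so $|S|,|S'|\ge4$. Thus $S$ and $S+v$ are blocks. Their intersections with $A$ differ in size by one, which the claim forbids.

(b) Take a digon $uv$ inside $A$. Let $a_1,a_2$ be the other neighbours of $u$, and $a_3,a_4$ those of $v$. They are distinct. Apply the star–triangle move at $u$, and then (6) at $v$. This gives (13) with $(P,C,C')=(T_0,T_1,T_2)$. The graph $P$ is $G-u-v$ with two new digons $a_1a_2$ and $a_3a_4$.

We check primality with Lemma 3(a). A tight cut of $P$ would give a block of $G$ separating $u$ from $v$. This is impossible, since $|A|\ge5$.

A tight cut $S|S'$ of $C$ or $C'$ would give $d_G(S)=d_G(S')=8$. One side, say $S$, has at least three vertices and is a block. It avoids $u$, so it avoids $A$. Then $S'$ contains $A\setminus\{u,v\}$ and is a block splitting $A$, which is again impossible. ∎

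### 6.3 Proof of Proposition 7

We use induction on $n$, with $D$ maximal. The bound is an equality for the prime graph on three vertices, for $K_4^{[2]}$ and for $K_{3,3}^{[2]}$, whose values are $1$, $\theta$ and $\theta^3$. Let $n\ge5$, with $G\ne K_{3,3}^{[2]}$, and put
$$U=\theta^{D-n},\qquad s=2n-D.$$
We must show that $\beta(G)\ge Uf(s)$. By induction, a prime graph with $n-a$ vertices and $D-a'$ digons, where $a\geq1$, satisfies
$$\beta\ge U\theta^{a-a'}f(s-2a+a').\tag{14}$$
Contracting a triple edge removes one vertex and at most one digon. In each case below, we assume that the preceding cases do not occur.

**Case 1: a fan with a cubic centre.** The star–triangle move at the centre destroys three digons and completes one. Lemma 1 and (14) give $\beta(G)\ge\theta\cdot U\theta^{-1}f(s)$.

In the remaining cases $(*)$ holds at every vertex, since a violation would be a fan with a cubic centre.

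**Case 2: a vertex $v$ with at most one digon.** Every loopless transition at $v$ keeps $D-1$ digons and creates edges outside them. It therefore has $\beta\ge U$ by Lemma 8.

Choose $h$ as in Lemma 4. For a good partner, Lemma 3(b),(d) and (14) give
$$2F(G^{hh'})\ge U\big(f(s-1)+f(s-3)+1\big)\ge2Uf(s-1).$$
Besides three good partners there is at least one more. It leaves $v$ with four distinct neighbours, so it contributes at least $\frac32U$. Hence $\beta(G)\ge U\big(f(s-1)+\frac12\big)\ge Uf(s)$.

**Case 3: a fan whose centre $v$ has multiplicities $2,2,1,1$.** Use (6), with $T_2$ prime. Each $T_i$ has $D-1$ digons, namely those of $G-v$ and one on $ux$. It also has an edge outside them, so $\beta(T_i)\ge U$. Moreover $\beta(T_2)\ge Uf(s-1)$. By (11), it suffices to prove
$$\beta(T_0)+2\beta(T_1)\ge U\big(f(s-1)+\tfrac43\big).\tag{15}$$

If $T_0$ or $T_1$ has only pair cuts, and at most one, the left side is at least $U(f(s-2)+2)$. Then (15) holds. Otherwise, by Lemma 3(b), one of them has exactly two tight cuts, both pair cuts.

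*Suppose it is $T_1$.* Then $up$ and $xq$ are digons of $G$. Let $S\ni p,q$ be a side of a tight cut of $T_0$, and put $W=V'\setminus(S\cup\{u,x\})$. At least six of the eight edges leaving $S$ in $G$ go to $u,x,v$. Each of $u,x$ sends at most one edge to $W$. So $d(W)\le4$, and $W$ is empty. The only tight cut of $T_0$ is thus the pair cut $\{u,x\}$, a situation already treated.

*Suppose it is $T_0$.* Then $pq$ is a digon of $G$, and $\beta(T_0)\ge Uf(s-3)$. It is enough to show that $\beta(T_1)\ge\theta U$, because $f(s-3)+\frac83\ge f(s-1)+\frac43$. We may assume that $T_1$ is not prime. By Lemma 3(c) and symmetry, we may also assume that $up$ is not a triple edge of $T_1$.

If $up$ is an edge of $G$, then $T_1$ has $D$ digons, none of which uses the new edge $xq$. Lemma 8 gives the claim.

Otherwise $up$ is a single edge of $T_1$. Take a minimal side $X\ni u,p$ of a tight cut of $T_1$. Let $Q$ and $R$ be obtained by contracting its complement and $X$ respectively. They inherit $D_Q$ and $D_R$ of the chosen digons. Since the digons $ux$ and $pq$ cross the cut,
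$$D_Q+D_R\ge D+1,\qquad n_Q+n_R=n+1.$$

The graph $Q$ is prime and has a single edge, so $n_Q\ge5$ and $2D_Q\le3n_Q-2$. Hence $2n_Q-D_Q\ge4$, and the induction hypothesis gives $\beta(Q)\ge\theta^{D_Q-n_Q+1}$. The new edge $xq$ lies outside the chosen digons of $R$, so $\beta(R)\ge\theta^{D_R-n_R}$. By (3), $\beta(T_1)\ge\theta U$.

**Case 4: no fan, and at least two digons at every vertex.** Let $A$ be as in Lemma 10.

If $A$ contains a non-cubic vertex, then $T_1$ and $T_2$ are prime and have $D-2$ digons. By (6) and (14), $3\beta(G)\ge4U\theta^{-1}f(s)=3Uf(s)$.

Otherwise all vertices of $A$ are cubic. Then $n\ge8$, since $K_{3,3}^{[2]}$ has been excluded. If $|A|\ge5$, equations (13), (14) and (11) give
$$\beta(G)\ge U\big(\tfrac13f(s-1)+\tfrac34f(s+1)\big)\ge Uf(s).$$

If $|A|=4$, then $A$ is a square. Each $H_i$ has $n-2$ vertices and $D-3$ digons. The quantity $\theta\beta(H_i)/U$ is at least $3/4$ by Lemma 8, and at least $f(s-1)$ if $H_i$ is prime. When at most one $H_i$ is not prime, (12) gives
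$$\beta(G)/U\ge\min\big(f(s-1)+\tfrac12,\ \tfrac43f(s-1)\big)\ge f(s).$$
In the exceptional case of Lemma 9 we have $s=4$, and (12) gives $\beta(G)/U\ge\frac13\big(1+4\cdot\frac34\big)=f(4)$. ∎

## 7. Minimal cubic graphs

For a cubic graph $\Gamma$ with $2m$ vertices, put
$$\gamma(\Gamma)=\theta^{1-m}\beta(\Gamma^{[2]}),\qquad\text{so that}\qquad \mathsf M(\Gamma^{[2]})=2^{4m-5}3^{m-2}\gamma(\Gamma).$$
We call $\Gamma$ prime if $\Gamma^{[2]}$ is prime, that is, if $\Gamma$ is cyclically 4-edge-connected.

By (3), $\gamma$ is multiplicative over 3-edge cuts. Since $\gamma(K_4)=1$, contracting a triangle preserves it. By Lemma 8, $\gamma\ge1$ on 3-edge-connected graphs. We keep the names $H_i$ and $P$ for the underlying cubic graphs. Equation (12) then becomes
$$3\gamma(\Gamma)=\gamma(H_0)+2\gamma(H_1)+2\gamma(H_2).\tag{16}$$

### 7.1 The ladders

Let $Y_m$ and $L_m$ be the prism and the Möbius ladder with $m$ rungs. Apply (16) to the square between two consecutive rungs, for $m\ge4$.

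One of $H_1,H_2$ is the ladder of the same kind with $m-1$ rungs. The other reduces to $K_4$ by contracting triangles. The graph $H_0$ is the ladder of the other kind with $m-1$ rungs. Starting from $\gamma(Y_3)=1$ and $\gamma(L_3)=4/3$, we obtain
$$\gamma(Y_m)=\ell_m-\varepsilon_m,\qquad\gamma(L_m)=\ell_m+\varepsilon_m,\qquad \ell_m=\frac{4m-5}6,\quad\varepsilon_m=\frac{3^{2-m}}2.$$
These are the two values in Theorem 1.

### 7.2 Proof of Theorem 1

We show by induction on $m$ that a prime graph $\Gamma$ which is not a ladder has $\gamma(\Gamma)>\ell_m+\varepsilon_m$. The triangle-free cubic graphs with six or eight vertices are $L_3$, $Y_4$ and $L_4$. We may therefore take $m\ge5$, so that $\varepsilon_m\le1/54$.

By induction, every prime graph with $2m-2$ vertices has $\gamma\ge\ell_{m-1}-3\varepsilon_m$. Every prime graph with fewer than $2m$ vertices, other than $K_4$, has $\gamma\ge4/3$.

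**Graphs without a 4-cycle.** The graph $\Gamma^{[2]}$ has no fan and no block of size four, so Lemma 10(b) applies. Proposition 7 gives $\beta(C),\beta(C')\ge\theta^{m-3}f(m+1)$. By (13),
$$\gamma(\Gamma)\ge\frac{\gamma(P)}3+\frac{4m}9\ge\ell_m+\frac13-\varepsilon_m>\ell_m+\varepsilon_m.$$

**Graphs with a 4-cycle.** By Lemma 9, at most one $H_i$ is not prime. If $H_1$ and $H_2$ are both prime, (16) gives
$$\gamma(\Gamma)\ge\frac{4(\ell_{m-1}-3\varepsilon_m)+1}3\ge\ell_m+\frac5{18}-4\varepsilon_m>\ell_m+\varepsilon_m.$$

Otherwise we may assume that $H_0$ and $H_1$ are prime. By multiplicativity, $\gamma(H_2)$ is either $1$ or at least $4/3$. In the second case,
$$\gamma(\Gamma)\ge\ell_{m-1}-3\varepsilon_m+\frac89=\ell_m+\frac29-3\varepsilon_m>\ell_m+\varepsilon_m.$$

It remains to exclude $\gamma(H_2)=1$. Every nontrivial 3-edge cut of $H_2$ contains the edge $yz$. A minimal side containing $y$ gives a prime factor with $\gamma=1$, which must be $K_4$. So this side is a triangle containing $y$.

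Contract this triangle. The new graph again has $\gamma=1$, and all its nontrivial 3-edge cuts contain $yz$. We can repeat until we reach $K_4$.

Undoing the contractions shows that $H_2-y-z$ is an open ladder. The vertex $y$ is joined to both ends of its first rung, and $z$ to both ends of its last. Restoring the square adds two consecutive rungs and closes the ladder. Thus $\Gamma$ is $Y_m$ or $L_m$, contrary to our assumption. ∎

## 8. Conclusion

Together with the 4-regular result of [PY], Theorems 1 and 2 determine the smallest Martin invariant of a primitive graph in every even degree and in degree three.

The odd degrees from five on are not covered. In degree three we relied on the square relation (12) and on the weight $4/3$ per digon, both of which are specific to 6-regular graphs. We also leave open the effect of further multiplying the edges.

**Question.** Does the prism minimize $\mathsf M(\Gamma^{[2r]})$ among primitive cubic graphs of a given order for every $r\ge2$, where $\Gamma^{[2r]}$ has each edge repeated $2r$ times?

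## References

[BG] A. Bouchet and L. Ghier, *Connectivity and β-invariants of isotropic systems and 4-regular graphs*, Discrete Math. 161 (1996), 25–44.

[DFMP] S. Das, I. Fosberry, J. Mercer and E. Panzer, *Generating highly connected even regular graphs and the number of small cuts*, arXiv:2611.37412.

[LV] M. Las Vergnas, *Le polynôme de Martin d'un graphe eulérien*, Ann. Discrete Math. 17 (1983), 397–411.

[Lo] L. Lovász, *On some connectivity properties of Eulerian graphs*, Acta Math. Acad. Sci. Hungar. 28 (1976), 129–138.

[Ma] P. Martin, *Énumérations eulériennes dans les multigraphes et invariants de Tutte–Grothendieck*, thesis, Grenoble, 1977.

[PY] E. Panzer and K. Yeats, *Feynman symmetries of the Martin and $c_2$ invariants of regular graphs*, Combinatorial Theory 5 (1) (2025), #10; arXiv:2304.05299.
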